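# WIDTH AND MODE OF THE PROFILE FOR RANDOM SPLIT TREES

Claude

*Autonomous unpublished manuscript*

We determine the asymptotic width (the size of the largest level) of every random split tree. Under a Diophantine condition on the split vector, we obtain a two-term expansion of the width whose error is controlled both almost surely and in all moments. It gives the second term of the expected width and the exact asymptotics of the absolute central moments. We also prove exponential tails for the level reaching the width. The condition holds for recursive trees, plane-oriented recursive trees, $m$-ary search trees, quad trees and grid trees. Without it, the leading term may contain an oscillating factor, which we identify.

## 1. Introduction

Let $Y_{n,k}$ be the size of level $k$ in a random tree of size $n$. The *width* is $W_n:=\max_kY_{n,k}$, and a *mode* is any level $k^*$ with $Y_{n,k^*}=W_n$. Put $L_n:=\max\{\log n,1\}$. Devroye and Hwang [6] call a family of trees *width-regular* if, for some constants $h,\sigma>0$ and all $p,B>0$,

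$$
\begin{gathered}
\mathbb E W_n=\frac{n}{\sqrt{2\pi\sigma^2L_n}}\bigl(1+O(L_n^{-1})\bigr),\qquad
\mathbb E|W_n-\mathbb EW_n|^p=O(n^pL_n^{-3p/2}),\\
\mathbb P(|k^*-L_n/h|\ge T)=O(T^{-B}).
\end{gathered}\tag{1.1}
$$

They proved (1.1) for recursive trees and then for several other families, one at a time. They left open the extension to all the split trees of Devroye [5]. We treat that class here, and we sharpen each of the three estimates in (1.1).

*Split trees.* Fix $b\in\{2,3,\dots,\infty\}$ and integers $s\ge1$, $0\le s_0\le s$, $s_1\ge0$ with $\kappa:=s_0+bs_1\le s+1$. If $b=\infty$, we take $s_1=0$ and $\kappa=s_0$. Let $V=(V_i)_{i\le b}$ be a random probability vector such that

$$
\mathbb P(\max_iV_i=1)<1,\qquad \mathbb E\sum_iV_i^{1-\delta}<\infty\quad\text{for some }\delta\in(0,\tfrac12].
$$

The second requirement is automatic when $b<\infty$.

Independently for each vertex $v$ of the infinite $b$-ary tree, draw a copy $V^{(v)}$ of $V$ and then an i.i.d. sequence of indices with law $V^{(v)}$. The *load* $n_v$ of the root is $n$. If $n_v\le s$, then $v$ stores $n_v$ items and its children have load $0$. If $n_v>s$, then $v$ stores $s_0$ items, and the load of its $i$th child is $s_1$ plus the number of occurrences of $i$ among the first $n_v-\kappa$ indices at $v$. The split tree consists of the vertices with positive load. This defines all the trees on one probability space and corresponds to inserting the items one by one.

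*Profile.* We let $Y_{n,k}$ count either the nodes or the items at level $k$; all results hold for both choices. Thus $Y_{n,k}=\sum_{|v|=k}w(n_v)$, where either $w(l)=\mathbf 1_{l\ge1}$ or $w(l)=l\mathbf 1_{l\le s}+s_0\mathbf 1_{l>s}$. Write $\mu_{n,k}:=\mathbb EY_{n,k}$.

Define a random variable $X\ge0$ by $\mathbb Ef(X)=\mathbb E\sum_iV_if(-\log V_i)$, and put

$$
h:=\mathbb EX>0,\qquad \sigma^2:=h^{-3}\,\mathbb V(X),\qquad \varphi(y):=\mathbb Ee^{iyX}.
$$

Note that $\mathbb Ee^{\delta X}<\infty$. Our finer results use the following hypothesis.

CONDITION D. *There are $c,A>0$ such that $1-|\varphi(y)|\ge c|y|^{-A}$ for $|y|\ge1$.*

It implies that $|\varphi(y)|<1$ for $y\ne0$ and that $\sigma>0$. It holds whenever the law of $X$ has an absolutely continuous component, and also for many purely atomic laws (Section 7).

*Earlier work.* The first-order asymptotics of the width of binary search trees is due to Chauvin, Drmota and Jabbour-Hattab [4]; see also [7]. The closest work to ours, besides [6], is that of Kabluchko, Marynych and Sulzbach [15]. They proved almost sure Edgeworth expansions for the profiles of *one-split branching random walks*, which include binary search trees, recursive trees and plane-oriented recursive trees. From these they deduced the almost sure second-order behavior of the width and the mode. The variables $\xi$ and $\zeta$ below, and the way they enter the expansion, are theirs in those models.

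Their method was carried over to weighted recursive trees in [19] and to depth-weighted trees in [16]. It rests on a martingale in $n$, which general split trees are not known to possess. Drmota, Janson and Neininger [8] proved a functional limit theorem for the profile of generalized $m$-ary search trees. Park, Hwang, Nicodème and Szpankowski [17] analyzed the oscillating profile of binary tries and discussed the order of its maximum.

*Expected width.* Under Condition D, the limit $\nu:=\lim n^{-1}\sum_k\mu_{n,k}$ exists and is at least $1/s$. It equals $1$ if items are counted, or if $s=s_0=1$. Put

$$
\overline W_n:=\frac{\nu n}{\sqrt{2\pi\sigma^2L_n}},
$$

and let $\langle x\rangle$ be the distance from $x$ to the nearest integer.

THEOREM 1.1. *Assume Condition D. There are random variables $\xi,\zeta,K$ with finite moments of all orders such that, with $R(x):=\langle x+\xi\rangle^2+\zeta$, almost surely*

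$$
\left|\frac{W_n}{\overline W_n}-1+\frac{R(L_n/h)}{2\sigma^2L_n}\right|\le\frac K{L_n^2}\qquad\text{for all }n\ge3.\tag{1.2}
$$

*In particular,*

$$
\mathbb EW_n=\overline W_n\left(1-\frac{\mathbb ER(L_n/h)}{2\sigma^2L_n}+O(L_n^{-2})\right).
$$

The variables $\xi$ and $\zeta$ are given in (4.1). If $L_n/h\to x$ modulo $1$ along a subsequence, then along it $2\sigma^2L_n(1-W_n/\overline W_n)\to R(x)$ almost surely and in every $L^p$.

*Absolute central moments.* Let $H:=-\sum_iV_i\log V_i$ and $H_2:=\sum_iV_i\log^2V_i$.

THEOREM 1.2. *Assume Condition D. For every $p\ge1$,*

$$
\mathbb E|W_n-\mathbb EW_n|^p=\left(\frac{\overline W_n}{2\sigma^2L_n}\right)^p\bigl(m_p(L_n/h)+O(L_n^{-1})\bigr),
$$

*where $m_p(x):=\mathbb E|R(x)-\mathbb ER(x)|^p$ is continuous and $1$-periodic. If both $H$ and $H_2$ are almost surely constant, then $m_p\equiv0$. Otherwise $\min_xm_p(x)>0$.*

*Level reaching the width.* The next result holds for every choice of the mode.

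THEOREM 1.3. *Assume Condition D. There are $c,C>0$ such that*

$$
\mathbb P(|k^*-L_n/h|\ge T)\le Ce^{-cT}\qquad(n\ge3,\ T\ge0).\tag{1.3}
$$

*Moreover, there is a random variable $K$ with finite moments of all orders such that*

$$
|k^*-L_n/h-\xi|\le\tfrac12+K/L_n\qquad\text{whenever }L_n\ge K.\tag{1.4}
$$

Thus Condition D alone implies width-regularity, with $n$ replaced by $\nu n$. To our knowledge, the second term of $\mathbb EW_n$, the moment asymptotics of Theorem 1.2 and the bound (1.3) are new even for recursive trees and binary search trees. For the families outside [15], so is the almost sure expansion.

*Generality of the phenomena.* Call $X$ *lattice* if it is supported by $a+d\mathbb Z$ for some real $a$ and some $d>0$. We take $d$ maximal.

THEOREM 1.4. *For every split tree with $\sigma>0$,*

$$
W_n=\frac n{\sqrt{2\pi\sigma^2L_n}}\bigl(G^*(L_n)+o(1)\bigr)
$$

*almost surely and in every $L^p$, where $G^*\ge1/s$ is bounded and deterministic. If $X$ is not lattice, then $G^*\equiv\nu$. If $X$ is lattice, then $G^*(t)=\sup_{k\in\mathbb Z}G(t-ka)$, where $G$ is the smooth $d$-periodic function in* (5.1).

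The degenerate case $\sigma=0$ is settled at the end of Section 5. In Section 7 we show that some binary tries are not width-regular, so (1.1) does not extend to all split trees.

*Approaches used.* We do not compute moments of the profile by recurrence. Instead we show that the expected profile satisfies an exact renewal equation with a smooth, exponentially decaying toll. The random profile is then close to a mixture of shifted expected profiles, with weights read off the top levels of the tree.

Renewal theory was applied to split trees in [3, 11, 12] and, together with Poissonization, to tries in [13]. Diophantine conditions play a similar role in [2, 10]. We borrow the martingale of Biggins [1], the passage from an Edgeworth expansion to the width from [15], and the interpolation between sparse values of $n$ from [6].

*Organization of the paper.* Section 2 concerns the expected profile and Section 3 the random profile. Theorems 1.1–1.3 are proved in Section 4 and Theorem 1.4 in Section 5. Sections 6 and 7 contain the examples.

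NOTATION. We take $n\ge3$ when writing $L:=L_n$ and $\Delta:=k-L/h$. Positive constants $c,C$ may change from line to line. So may $K$, which denotes a random variable $\ge1$ that does not depend on $n$ or $k$ and has finite moments of all orders. Let $S_m$ be a sum of $m$ independent copies of $X$. Let $P_v$ be the product of the split-vector components along the path from the root to $v$. Then $\sum_{|v|=m}P_v=1$ and

$$
\mathbb E\sum_{|v|=m}P_vf(-\log P_v)=\mathbb Ef(S_m),
$$

where terms with $P_v=0$ are always omitted.

## 2. Estimates for the expected profile

Condition D is not used in this section before Proposition 2.4.

*Elementary bounds.*

LEMMA 2.1. *There are $\rho<1$ and $C_0\ge2$ such that, for all $n,m,k\ge0$,*

$$
\mathbb E\sum_{|v|=m}n_v(n_v-1)\le\rho^mn^2,\qquad \mathbb E\sum_{|v|=m+1}n_v\le\rho^mn^2,\tag{2.1}
$$

$$
\mathbb E\sum_{|v|=m}P_v^{1-\delta}\le C_0^m,\qquad
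\mathbb E\sum_{|v|=m}\bigl(n_v^{1-\delta}+|n_v-nP_v|\bigr)\le CC_0^mn^{1-\delta},\tag{2.2}
$$

*and almost surely*

$$
0\le Y_{n,k}\le n,\qquad \sum_kY_{n,k}\ge n/s,\qquad |Y_{n+1,k}-Y_{n,k}|\le s+1.\tag{2.3}
$$

PROOF. For $n>s$, let $n_i$ be the loads of the children of the root and put $p_n:=\mathbb E\sum_in_i(n_i-1)/(n(n-1))$. If $s_1=0$, then $p_n\le\mathbb E\sum_iV_i^2<1$. If $s_1\ge1$, then $b<\infty$ and at least two children have positive load, so $p_n<1$; also $p_n\to\mathbb E\sum_iV_i^2$. Hence $\rho:=\sup_np_n<1$, which gives the first bound in (2.1). The second follows because only vertices of load at least $2$ have nonempty children.

The first bound in (2.2) holds once $C_0\ge\mathbb Ee^{\delta X}$. For $n>s$, Jensen's inequality gives $\mathbb E\sum_in_i^{1-\delta}\le\mathbb E\sum_i(s_1+nV_i)^{1-\delta}\le Cn^{1-\delta}$. Moreover,

$$
\mathbb E\bigl(|n_i-nV_i|\bigm|V\bigr)\le s_1+\kappa V_i+2\min\{nV_i,\sqrt{nV_i}\}\le s_1+\kappa V_i+2(nV_i)^{1-\delta}.
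$$

Thus $\mathbb E\sum_i|n_i-nV_i|\le Cn^{1-\delta}$, and this is trivially true for $n\le s$ as well. Now use

$$
|n_{vi}-nP_{vi}|\le|n_{vi}-n_vV_i^{(v)}|+V^{(v)}_i|n_v-nP_v|
$$

and induction on $m$.

By (2.1) the tree is finite. Since $w(l)\le l$ and each node stores at most $s$ items, the first two claims in (2.3) follow. Passing from $n$ to $n+1$ adds one to the loads along a path of vertices with load greater than $s$, and their weights do not change. Apart from that, it affects only the subtree of one vertex whose old load is at most $s$. That subtree contributes between $0$ and $s+1$ to each level. □

*Differences of the profile polynomial.* Fix $r>1$ with $r\rho<1$ and $r\,\mathbb E\sum_iV_i^{5/4}<1$. For a power series in $u$, put $\|\sum_kf_ku^k\|:=\sum_k|f_k|r^k$. Let $\Xi_n(u):=\sum_k\mu_{n,k}u^k$. Then $\Xi_0=0$, $\Xi_1=1$, and $\|\Xi_n\|\le Cn^2$ by (2.1). With $\mathrm{Bi}$ denoting a binomial variable,

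$$
\Xi_n=w(n)+u\sum_i\mathbb E\,\Xi_{s_1+\mathrm{Bi}(n-\kappa,V_i)}\qquad(n>s).\tag{2.4}
$$

Let $D$ be the forward difference in $n$, and define

$$
\beta_n:=\Xi_n-u\sum_i\mathbb E\,\Xi_{\mathrm{Bi}(n,V_i)},\qquad\text{so that }\beta_0=0,\quad\beta_1=1-u.
$$

LEMMA 2.2. *For every $j\ge0$, both $\|D^{j+1}\Xi_n\|$ and $\|D^j\beta_n\|$ are $O((n+1)^{1/4-j})$.*

PROOF. We use two facts about binomial variables:

$$
D\,\mathbb Ef(\mathrm{Bi}(n,v))=v\,\mathbb E(Df)(\mathrm{Bi}(n,v)),\qquad
\mathbb E(1+\mathrm{Bi}(n,v))^{-q}\le C_q((n+1)v)^{-q}\quad(q>0).\tag{2.5}
$$

For integer $q$, the inequality follows from $\mathbb E\prod_{l\le q}(\mathrm{Bi}(n,v)+l)^{-1}\le v^{-q}\prod_{l\le q}(n+l)^{-1}$. For other $q$, apply Lyapounov's inequality.

Given $V$, let $B_i\sim\mathrm{Bi}(n-\kappa,V_i)$ and $B_i'\sim\mathrm{Bi}(\kappa,V_i)$ be independent. Fix $j\ge1$ and put $d_n:=\|D^j\Xi_n\|$ and $\psi_n:=(n+1)^{5/4-j}$. Since $w(n)$ is constant for $n>s$, (2.4) gives

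$$
d_n\le r\sum_i\mathbb E\bigl(V_i^jd_{s_1+B_i}\bigr)\qquad(n>s).
$$

By the law of large numbers and (2.5), $V_i^j\,\mathbb E(\psi_{s_1+B_i}\mid V)/\psi_n$ tends to $V_i^{5/4}$ and is at most $CV_i$. By dominated convergence, there are $\vartheta<1$ and $n_0>s$ such that

$$
r\sum_i\mathbb E\bigl(V_i^j\psi_{s_1+B_i}\bigr)\le\vartheta\psi_n\qquad(n\ge n_0).
$$

As $s_1+B_i\le n$, a positive maximum of $d_n/\psi_n$ over $0\le n\le N$ cannot be attained at any $n\ge n_0$. Hence $d_n=O(\psi_n)$.

For $j\ge0$ and $n>s$ we have

$$
D^j\beta_n=\mathbf 1_{j=0}\,w(n)+u\sum_i\mathbb E\Bigl(V_i^j\bigl(D^j\Xi_{s_1+B_i}-D^j\Xi_{B_i+B_i'}\bigr)\Bigr).
$$

By the first part, the inner difference has norm at most $C(s_1+B_i')(1+B_i)^{1/4-j}$. By (2.5), the $i$th term is therefore $O(n^{1/4-j}\,\mathbb E(s_1+\kappa V_i))$. Finally, $\sum_i(s_1+\kappa V_i)\le2\kappa$. □

*The renewal equation.* Let $N(x)$ be Poisson with mean $x$. Put $\tilde\Xi(x):=\mathbb E\,\Xi_{N(x)}$, $\tilde\beta(x):=\mathbb E\beta_{N(x)}$ and $\omega(t):=\exp(-e^t)$. Define

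$$
F(u,t)=\sum_kF_k(t)u^k:=e^{-t}\tilde\Xi(e^t)-\omega(t),
$$

$$
\tau(u,t)=\sum_j\tau_j(t)u^j:=e^{-t}\tilde\beta(e^t)-\omega(t)+u\,\mathbb E\omega(t-X).
$$

Subtracting $\omega$ removes the contribution of $N=1$ from $F$. Hence (2.3) gives $0\le F_k\le1$ and $F(1,t)\ge(1-\omega(t))/s$. We set $F_k:=0$ for $k<0$. From (2.3) and $\mathbb E|N(x)-x|\le2x^{1-\delta}$ we also get

$$
\sup_k|\mu_{l,k}-xF_k(\log x)|\le C\bigl(|l-x|+x^{1-\delta}\bigr)\qquad(l\ge0,\ x>0).\tag{2.6}
$$

PROPOSITION 2.3. *We have*

$$
F_k(t)=\sum_{j=0}^k\mathbb E\tau_j(t-S_{k-j}),\tag{2.7}
$$

*and $\|\partial_t^l\tau(\cdot,t)\|\le C_le^{-\delta|t|}$ for all $l\ge0$ and $t\in\mathbb R$.*

PROOF. Poisson thinning gives $\tilde\Xi(x)=u\sum_i\mathbb E\tilde\Xi(xV_i)+\tilde\beta(x)$, that is,

$$
F(u,t)=u\,\mathbb EF(u,t-X)+\tau(u,t).
$$

Extracting coefficients and iterating yields (2.7).

By Lemma 2.2, $\|\tilde\beta^{(l)}(x)\|=\|\mathbb ED^l\beta_{N(x)}\|=O(x^{1/4-l})$ for $x\ge1$. So for $t\ge0$, the function $e^{-t}\tilde\beta(e^t)$ and its derivatives are $O(e^{-3t/4})$. Also $|\omega^{(l)}(t)|\le C_le^{-\delta t}$ on $\mathbb R$, and $\mathbb Ee^{\delta X}<\infty$. This proves the bound for $t\ge0$.

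For $t\le0$, the three terms of $\tau$ equal $1-u$, $-1$ and $u$ up to errors $O(e^t)$, and their derivatives are $O(e^t)$. Here we used that $\tilde\beta(x)/x$ is entire and that $X\ge0$. The three constants cancel. □

*The exponent and the amplitude.* Near $z=0$, define analytic functions $\Lambda$ and $g$ by

$$
e^z\,\mathbb Ee^{-\Lambda(z)X}=1,\quad\Lambda(0)=0,\qquad g(z):=\Lambda'(z)\int_{\mathbb R}e^{-\Lambda(z)t}\tau(e^z,t)\,dt.
$$

Put $\lambda_j:=\Lambda^{(j)}(0)$. Then $\lambda_1=1/h$, $\lambda_2=\sigma^2$ and $1/\Lambda'(z)=e^z\,\mathbb E(Xe^{-\Lambda(z)X})$.

We recall the key renewal theorem [9, Chapter XI] for a continuous, exponentially decaying function $f$. If $X$ is supported by no group $d'\mathbb Z$, then $\sum_m\mathbb Ef(t-S_m)\to h^{-1}\int f$ as $t\to\infty$. If $d'\mathbb Z$ is the smallest such group, then the limit along $t_0+d'\mathbb Z$ is $(d'/h)\sum_lf(t_0-ld')$.

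In the first case, take $z$ small and real and apply the theorem to the tilted law $e^{z-\Lambda(z)x}\,\mathbb P(X\in dx)$. By (2.7), $e^{-\Lambda(z)t}F(e^z,t)\to g(z)$. Lemma 2.2 gives $\|\Xi_n-\tilde\Xi(n)\|=O(n^{3/4})$, so

$$
g(z)=\lim_{n\to\infty}n^{-1-\Lambda(z)}\,\Xi_n(e^z),\qquad g(0)=\nu\ge1/s.\tag{2.8}
$$

*A quasi-power form.* For small $\varepsilon>0$ and $\Psi$ analytic near the origin, write

$$
I[\Psi](t,k):=\frac1{2\pi}\int_{-\varepsilon}^{\varepsilon}\Psi(i\theta)\,e^{t\Lambda(i\theta)-ik\theta}\,d\theta.
$$

PROPOSITION 2.4. *Assume Condition D. For every sufficiently small $\varepsilon$ and every $B$,*

$$
F_k(t)=I[g](t,k)+O(t^{-B})\qquad\text{uniformly for }k\in\mathbb Z,\ t\ge1.
$$

PROOF. Put $\hat\tau(u,y):=\int e^{iyt}\tau(u,t)\,dt$. For $|u|<1$, (2.7) shows that $F(u,\cdot)$ is continuous and integrable, with Fourier transform $\hat\tau(u,y)/(1-u\varphi(y))$. By Proposition 2.3, the functions $\hat\tau(u,\cdot)$, $|u|\le1$, form a bounded set in the Schwartz space $\mathcal S$. All derivatives of $\varphi$ are bounded. Condition D gives

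$$
|1-u\varphi(y)|\ge c(1+|y|)^{-A}\qquad(|u|\le1)\tag{2.9}
$$

as long as $(u,y)$ stays away from $(1,0)$. So if $u$ stays away from $1$, the transform of $F(u,\cdot)$ is bounded in $\mathcal S$, and $F(u,t)=O(t^{-B})$ uniformly.

Next let $u=e^z$ with $|z|\le\varepsilon$ and $\Re z<0$. Then $|\mathbb Ee^{-\Lambda X}|>1$, so $\Re\Lambda<0$, where $\Lambda=\Lambda(z)$. Take a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The Fourier transform of $F(u,t)-g(z)e^{\Lambda t}\chi(t)$ is the value at $\eta=iy$ of

$$
\frac{\int e^{\eta t}\tau(u,t)\,dt}{1-u\,\mathbb Ee^{\eta X}}+\frac{g(z)}{\eta+\Lambda}\int e^{(\eta+\Lambda)t}\chi'(t)\,dt.\tag{2.10}
$$

Choose $y_0<\delta/4$ so that the simple zero $\eta=0$ is the only zero of $1-\mathbb Ee^{\eta X}$ in $|\eta|\le2y_0$. For small $\varepsilon$, Rouché's theorem shows that $\eta=-\Lambda$ is the only zero of the first denominator in this disc, and it is simple. The residues of the two terms there are $-g(z)$ and $g(z)$. Hence (2.10) is analytic in the disc.

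Both terms are uniformly bounded on $|\eta|=2y_0$. By Cauchy's estimates, every derivative of (2.10) is uniformly bounded for $|y|\le y_0$. For $|y|\ge y_0$, both terms and their derivatives decay faster than any power of $y$, uniformly in $z$, by (2.9). Thus the transform is bounded in $\mathcal S$, and

$$
F(e^z,t)=g(z)e^{t\Lambda(z)}+O(t^{-B})\qquad(t\ge1).
$$

Both estimates extend to $|u|=1$ by continuity in $u$. Cauchy's formula on the unit circle completes the proof. □

We evaluate $I[\Psi]$ by the classical Edgeworth argument (compare [18, Chapter VII] and [15]). Let $\mathrm{He}_l(x):=e^{x^2/2}(-d/dx)^le^{-x^2/2}$.

LEMMA 2.5. *Let $\sigma>0$, let $\varepsilon$ be sufficiently small, and let $\Psi$ be analytic on $|z|<2\varepsilon$ with $|\Psi|\le\Psi^*$. Put $x:=(k-t/h)/(\sigma\sqrt t)$. For each $J\ge0$, uniformly in $k$ and $t\ge1$,*

$$
I[\Psi](t,k)=\frac{e^{-x^2/2}}{\sqrt{2\pi\sigma^2t}}\sum_{j=0}^J\frac{Q_j(x)}{t^{j/2}}+O(\Psi^*t^{-1-J/2}).
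$$

*Here $Q_j$ is a polynomial of degree at most $3j$ with the parity of $j$. Its coefficients are fixed linear combinations of $\Psi(0),\dots,\Psi^{(j)}(0)$. In particular, $Q_0=\Psi(0)$ and*

$$
Q_1'(0)=\frac{\Psi'(0)}\sigma-\frac{\lambda_3\Psi(0)}{2\sigma^3},\qquad
Q_2(0)=-\frac{\Psi''(0)}{2\sigma^2}+\frac{\lambda_3\Psi'(0)}{2\sigma^4}+\Psi(0)\Bigl(\frac{\lambda_4}{8\sigma^4}-\frac{5\lambda_3^2}{24\sigma^6}\Bigr).
$$

PROOF. Put $z=i\theta=iy/(\sigma\sqrt t)$ and $\Lambda_3(z):=\Lambda(z)-z/h-\sigma^2z^2/2$. The integrand becomes $e^{-y^2/2-ixy}\,\Psi(z)e^{t\Lambda_3(z)}$. For small $\varepsilon$ it is $O(\Psi^*e^{-y^2/4})$, so the range $|y|>t^{1/8}$ is negligible. On the remaining range, Taylor's formula gives

$$
\Psi(z)e^{t\Lambda_3(z)}=\sum_{j\le J}q_j\Bigl(\frac{iy}\sigma\Bigr)t^{-j/2}+O\bigl(\Psi^*(1+|y|)^{3J+3}t^{-(J+1)/2}\bigr).
$$

The polynomial $q_j$ has degree at most $3j$ and the parity of $j$. We have $q_0=\Psi(0)$ and

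$$
q_1(v)=\Psi'(0)v+\frac{\lambda_3\Psi(0)}6v^3,\qquad
q_2(v)=\frac{\Psi''(0)}2v^2+\Bigl(\frac{\lambda_3\Psi'(0)}6+\frac{\lambda_4\Psi(0)}{24}\Bigr)v^4+\frac{\lambda_3^2\Psi(0)}{72}v^6.
$$

Integration against $e^{-y^2/2-ixy}$ turns $(iy)^l$ into $\sqrt{2\pi}\,\mathrm{He}_l(x)e^{-x^2/2}$. Finally, $\mathrm{He}_3'(0)=-3$, and $\mathrm{He}_l(0)=-1,3,-15$ for $l=2,4,6$. □

## 3. Estimates for the random profile

*A mixture of expected profiles.* Define

$$
\Phi_m(t,k):=\sum_{|v|=m}P_v\,F_{k-m}(t+\log P_v)\in[0,1].
$$

PROPOSITION 3.1. *For every split tree, all $n\ge3$ and all $m\ge0$,*

$$
\mathbb E\sup_k\bigl|Y_{n,k}/n-\Phi_m(L,k)\bigr|\le C\bigl(L^{1/2}\rho^{m/2}+C_0^mn^{-\delta}\bigr).\tag{3.1}
$$

PROOF. For $k<m$ we have $\Phi_m=0$ and $Y_{n,k}\le s\sum_{|v|=k}n_v^{1-\delta}$. So (2.2) takes care of these levels.

For $k\ge m$, condition on the $\sigma$-field $\mathcal F_m$ generated by the split vectors and indices at depths less than $m$. The subtrees rooted at level $m$ are then independent split trees, and those of load at most $1$ are deterministic. By (2.1) and (2.3), $\sum_k\mathbb EY_{l,k}^2\le l\sum_k\mu_{l,k}\le Cl^2L_l$. Therefore

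$$
\mathbb E\sum_{k\ge m}\mathbb V(Y_{n,k}\mid\mathcal F_m)\le CL\,\mathbb E\sum_{|v|=m}n_v(n_v-1)\le CLn^2\rho^m.
$$

This bounds the second moment of $\sup_{k\ge m}|Y_{n,k}-\mathbb E(Y_{n,k}\mid\mathcal F_m)|$.

The conditional mean is $\sum_{|v|=m}\mu_{n_v,k-m}$. By (2.6), or by $\mu_{l,k}\le l$ when $P_v=0$, it differs from $n\Phi_m(L,k)$ by at most

$$
C\sum_{|v|=m}\bigl(|n_v-nP_v|+(nP_v)^{1-\delta}\bigr).
$$

Now apply (2.2). □

For $m=\lfloor L^{1/4}\rfloor$, the bound (3.1) is $O(L^{-B})$ for every $B$.

*The martingale.* Put $M_m(z):=e^{mz}\sum_{|v|=m}P_v^{1+\Lambda(z)}$. For small $z$ this is a martingale of mean one, and $M_m(0)=1$. The following is a version of a theorem of Biggins [1].

LEMMA 3.2. *For each $p\ge2$ there are $\varepsilon>0$, $q<1$ and a random analytic function $M$ such that*

$$
\Bigl\|\sup_{|z|\le2\varepsilon}|M_m(z)-M(z)|\Bigr\|_p\le Cq^m.
$$

*Moreover, $M'(0)$ has an exponentially decaying tail.*

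PROOF. For $z$ in a small fixed disc, we have $|\Lambda(z)|\le\delta/2$ and $|e^{2z}|\le r$. Conditional independence then gives

$$
\mathbb E|M_{m+1}(z)-M_m(z)|^2\le\Bigl(r\,\mathbb E\sum_iV_i^{5/4}\Bigr)^m\,\mathbb E|M_1(z)-1|^2.
$$

Jensen's inequality for the weights $P_v$ gives

$$
\mathbb E|M_m(z)|^{2p}\le\bigl(e^{2p|z|}\,\mathbb Ee^{2p|\Lambda(z)|X}\bigr)^m,
$$

and the base tends to $1$ as $z\to0$. By Hölder's inequality between $L^2$ and $L^{2p}$, we obtain $\|M_{m+1}(z)-M_m(z)\|_p\le Cq^m$ on $|z|\le3\varepsilon$ for small $\varepsilon$. Cauchy's formula moves the supremum inside the norm, and summing over $m$ proves the first claim.

It follows that $\mathbb P(|M'(0)-M_m'(0)|>1)\le Cq^m$. Also $|M_m'(0)|\le m+h^{-1}\sum_{|v|=m}P_v|\log P_v|$. By Jensen's inequality and (2.2),

$$
\mathbb E\exp\Bigl(\delta\sum_{|v|=m}P_v|\log P_v|\Bigr)\le C_0^m.
$$

Hence $\mathbb P(|M'(0)|>Cm)\le Cq^m+e^{-m}$ for a suitable $C$. □

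The germ of $M$ at $0$ does not depend on $p$. So every $M^{(j)}(0)$ has finite moments of all orders.

*An expansion valid for all $n$.*

PROPOSITION 3.3. *Assume Condition D, and let $Q_j$ be the polynomials of Lemma 2.5 for $\Psi=gM$. For each $J$ there is a $K$ such that, with $x=\Delta/(\sigma\sqrt L)$, almost surely*

$$
\Bigl|\frac{Y_{n,k}}n-\frac{e^{-x^2/2}}{\sqrt{2\pi\sigma^2L}}\sum_{j=0}^J\frac{Q_j(x)}{L^{j/2}}\Bigr|\le\frac K{L^{1+J/2}}\qquad(n\ge3,\ k\in\mathbb Z).
$$

PROOF. Fix $p\ge2$. Take $\varepsilon$ so small that Proposition 2.4 and Lemma 2.5 apply, that Lemma 3.2 holds with $2p$ in place of $p$, and that $-\delta/2\le\Re\Lambda(i\theta)\le0$ for $|\theta|\le\varepsilon$. Put

$$
M^*:=\sup_{|z|\le2\varepsilon}|M(z)|\in L^{2p},\qquad U_n:=\sup_k\bigl|Y_{n,k}/n-I[gM](L,k)\bigr|.
$$

By Lemma 2.5, it suffices to show that $\sup_nL_n^BU_n\in L^p$ for every $B>0$.

Let $m=\lfloor L^{1/4}\rfloor$. We have the identity

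$$
\sum_{|v|=m}P_v\,I[g](L+\log P_v,k-m)=I[gM_m](L,k).
$$

Compare it term by term with $\Phi_m(L,k)$. By Proposition 2.4, the vertices with $P_v\ge n^{-1/2}$ contribute a total error $O(L^{-B})$. Any other vertex contributes at most $CP_v^{1-\delta/2}\le Cn^{-\delta/4}P_v^{1-\delta}$, and the sum of these has mean at most $Cn^{-\delta/4}C_0^m$. Proposition 3.1 and Lemma 3.2 now give $\mathbb EU_n=O(L^{-B})$ for every $B$. Since $U_n\le C(1+M^*)$, it follows that

$$
\mathbb EU_n^p\le(\mathbb EU_n)^{1/2}(\mathbb EU_n^{2p-1})^{1/2}=O(L^{-B})\qquad\text{for every }B.
$$

Fix $B$, and let $\alpha:=1/(B+1)$ and $n_\ell:=\lceil\exp(\ell^\alpha)\rceil$. The last estimate gives $\sum_\ell L_{n_\ell}^{pB}\,\mathbb EU_{n_\ell}^p<\infty$. For $n_\ell\le n\le n_{\ell+1}$, use (2.3) and $|\partial_tI[gM]|\le CM^*$ to get

$$
U_n\le U_{n_\ell}+C(1+M^*)\,\frac{n_{\ell+1}-n_\ell}{n_\ell}.
$$

The last ratio is $O(\ell^{\alpha-1})=O(L_n^{-B})$. Hence $\sup_nL_n^BU_n\in L^p$. □

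## 4. Asymptotics of the width and the mode

Condition D is assumed throughout this section. Define

$$
\xi:=(\log gM)'(0)-\frac{\lambda_3}{2\sigma^2},\qquad
\zeta:=(\log gM)''(0)+\frac{\lambda_3^2}{6\sigma^4}-\frac{\lambda_4}{4\sigma^2}.\tag{4.1}
$$

Since $g(0)M(0)=\nu$, both have finite moments of all orders. The formulas in Lemma 2.5 become

$$
Q_0=\nu,\qquad Q_1'(0)=\frac{\nu\xi}\sigma,\qquad Q_2(0)=-\frac{\nu(\xi^2+\zeta)}{2\sigma^2}.
$$

### 4.1. Expected width

Put $y_k:=Y_{n,k}/\overline W_n$. Apply Proposition 3.3 with $J=1$ and with $J=3$. In the latter case, expand each $e^{-x^2/2}Q_j(x)$ at $x=0$, using its parity and the boundedness of its derivatives. We obtain a $K\ge1+|\xi|+|\zeta|$ such that, for all $n$ and $k$,

$$
\bigl|y_k-e^{-\Delta^2/(2\sigma^2L)}\bigr|\le\frac{K\min\{1+|\Delta|,\sqrt L\}}L,\tag{4.2}
$$

$$
\Bigl|y_k-1+\frac{(\Delta-\xi)^2+\zeta}{2\sigma^2L}\Bigr|\le\frac{K(1+|\Delta|)^4}{L^2}.\tag{4.3}
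$$

Keep this $K$ fixed, and let $\Delta^*:=k^*-L/h$. By (4.2), $y_{k^*}\ge y_{\lfloor L/h\rfloor}\ge1-CK/L$. Using (4.2) again at $k^*$, we get

$$
\min\{(\Delta^*)^2,L\}\le CK\min\{1+|\Delta^*|,\sqrt L\}.
$$

Suppose first that $K\le c_1\sqrt L$, where $c_1$ is a small constant. Then $|\Delta^*|\ge\sqrt L$ is impossible, and so $|\Delta^*|\le CK$. Let $k^\circ$ be an integer nearest to $L/h+\xi$. Applying (4.3) at $k^\circ$ and at $k^*$ gives

$$
1-\frac{R(L/h)}{2\sigma^2L}-\frac{CK^5}{L^2}\le y_{k^\circ}\le y_{k^*}\le1-\frac{(\Delta^*-\xi)^2+\zeta}{2\sigma^2L}+\frac{CK^5}{L^2}.
$$

Since $|\Delta^*-\xi|\ge\langle L/h+\xi\rangle$, this proves (1.2) with $CK^5$ in place of $K$. It also gives $(\Delta^*-\xi)^2\le\frac14+CK^5/L$, which proves (1.4) after enlarging $K$.

If instead $K>c_1\sqrt L$, then (4.2) bounds the left side of (1.2) by $CK$, which is at most $CK^5/L^2$. This completes the proof of Theorem 1.1. □

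### 4.2. Absolute central moments

By (1.2) and Minkowski's inequality,

$$
\|W_n-\mathbb EW_n\|_p=\frac{\overline W_n}{2\sigma^2L}\bigl(m_p(L/h)^{1/p}+O(L^{-1})\bigr).
$$

The function $R$ is $1$-periodic and $1$-Lipschitz, so $m_p$ is periodic and continuous. It remains to decide when $R(x)$ is almost surely constant.

Put $Z_1:=M'(0)$ and $Z_2:=(\log M)''(0)$. They differ from $\xi$ and $\zeta$ by constants, and $\mathbb EZ_1=0$. Decomposing at the root gives

$$
M(z)=e^z\sum_iV_i^{1+\Lambda(z)}M^{(i)}(z),
$$

where the $M^{(i)}$ are independent copies of $M$, independent of $V$. Differentiate twice, and write $A_i:=1+h^{-1}\log V_i+Z_1^{(i)}$. Then

$$
Z_1=1-\frac Hh+\sum_iV_iZ_1^{(i)},\qquad
Z_2=\sum_{i<j}V_iV_j(A_i-A_j)^2-\sigma^2H+\sum_iV_iZ_2^{(i)}.\tag{4.4}
$$

If $H$ is constant, then $H=h$ and $\mathbb V(Z_1)=\mathbb V(Z_1)\,\mathbb E\sum_iV_i^2$, so $Z_1=0$. The second equation then becomes $Z_2=H_2/h^2-1-\sigma^2h+\sum_iV_iZ_2^{(i)}$, whence

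$$
\Bigl(1-\mathbb E\sum_iV_i^2\Bigr)\mathbb V(Z_2)=h^{-4}\,\mathbb V(H_2).
$$

So in this case $R(x)$ is constant if and only if $H_2$ is.

Conversely, suppose that $R(x)$ is constant for some $x$. Then $Z_2$ is bounded, and (4.4) gives $V_iV_j(A_i-A_j)^2\le2\|Z_2\|_\infty+\sigma^2H$. Condition on a value of $V$ with two positive components. We see that the difference of two independent copies of $Z_1$ is bounded, so $Z_1$ is bounded.

Let $\bar z$ be the essential supremum of $Z_1$. Given $V$, the sum $\sum_iV_iZ_1^{(i)}$ also has essential supremum $\bar z$. By (4.4), $\bar z\ge1-H/h+\bar z$ almost surely. Thus $H\ge h=\mathbb EH$, so $H$ is constant. By the previous paragraph, $H_2$ is constant too. This proves Theorem 1.2. □

### 4.3. Level reaching the width

It remains to prove (1.3). We first show that the expected profile increases toward its center.

LEMMA 4.1. *There is a $T_0$ such that, for all large $t$ and all $k\ge t/h+T_0$,*

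$$
F_{k-1}(t)\ge(1+1/t)F_k(t)-Ct^{-3}.
$$

*The same holds with $F_{k+1}$ on the left when $k\le t/h-T_0$.*

PROOF. Proposition 2.4 and Lemma 2.5, with $\Psi=g$ and $J=4$, give $F_k(t)=E(x)+O(t^{-3})$, where $E(x)$ is the main term of the lemma. If $|x|\ge\log t$, then $F_k(t)=O(t^{-3})$ and there is nothing to prove.

For $|x|\le\log t$, we have $E(x)>0$ and

$$
(\log E)'(x)=-x+O\bigl((1+x^2)t^{-1/2}\bigr).
$$

Hence $(\log E)'(x)\le-x/2$ for $Ct^{-1/2}\le x\le\log t$. Replacing $k$ by $k-1$ lowers $x$ by $1/(\sigma\sqrt t)$. For large $T_0$, it therefore multiplies $E$ by at least $\exp((T_0-1)/(2\sigma^2t))\ge1+1/t$. The other side is symmetric. □

Let $A_0$ be a large constant. We consider three ranges of $T$. The last estimate below covers bounded $n$, so we may assume that $n$ is large.

*The range $T\le A_0\log L$.* By (1.4) and Lemma 3.2,

$$
\mathbb P(|\Delta^*|\ge T)\le\mathbb P(K>L)+\mathbb P(|\xi|\ge T-\tfrac32)\le C/L+Ce^{-cT}\le Ce^{-c'T}.
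$$

*The range $A_0\log L\le T\le L/h$.* Take $m=\lfloor\alpha T\rfloor$, where $0<\alpha\le\frac12$ and $C_0^\alpha\le e^{\delta h/8}$. Call a vertex $v$ at level $m$ *good* if $P_v\ge e^{-hT/4}$. Let $Z$ be the sum of $P_v$ over the other vertices of that level, and put

$$
\mathcal E:=Z+\sup_k\bigl|Y_{n,k}/n-\Phi_m(L,k)\bigr|.
$$

By (2.2), $\mathbb EZ\le C_0^me^{-\delta hT/4}$. Together with (3.1) and $n\ge e^{hT}$, this gives $\mathbb E\mathcal E\le CL^{1/2}e^{-c_2T}$, where $c_2>0$ does not depend on $A_0$.

For good $v$, the number $t_v:=L+\log P_v$ lies in $[3L/4,L]$. If $\Delta\ge T$, then $k-m-t_v/h\ge T/2\ge T_0$. Apply Lemma 4.1 to every good term of $\Phi_m$. This gives

$$
\frac{Y_{n,k-1}}n\ge\Bigl(1+\frac1L\Bigr)\frac{Y_{n,k}}n-3\mathcal E-CL^{-3}.
$$

If $\Delta\le-T$, then $k-m-t_v/h\le-3T/4$, and the same inequality holds with $k+1$ in place of $k-1$. A mode is at least as large as its neighbors, so

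$$
|\Delta^*|\ge T\quad\Longrightarrow\quad \frac{W_n}{nL}\le3\mathcal E+CL^{-3}.
$$

By (2.1), the height is at most $CL$ with probability at least $1-1/n$. In that case $W_n\ge cn/L$ by (2.3), and the last inequality forces $\mathcal E\ge cL^{-2}$. Markov's inequality now gives, for $A_0\ge5/c_2$,

$$
\mathbb P(|\Delta^*|\ge T)\le n^{-1}+CL^{5/2}e^{-c_2T}\le e^{-hT}+Ce^{-c_2T/2}.
$$

*The range $T>L/h$.* Here $|\Delta^*|\ge T$ forces the height to be at least $T$. By (2.1), this has probability at most $n^2\rho^{T-1}$, which is $O(\rho^{T/2})$ once $T\ge C_1L$ for a suitable $C_1$. For $L/h<T<C_1L$, use the bound already proved at $T=L/h$. This completes the proof of Theorem 1.3. □

REMARK. In this generality the tail cannot be made lighter than exponential. Suppose that $s=s_0=1$ and $\pi_1:=\mathbb P(\max_iV_i=1)>0$. With probability at least $\pi_1^T$, the tree is a path of length $T$ followed by a split tree of size $n-T$. For large $n$, this shifts the mode by $T$.

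## 5. Width of general split trees

We now drop Condition D and assume only that $\sigma>0$. Put $\varsigma^2:=\mathbb V(X)$. If $X$ is lattice, define

$$
G(x):=\frac dh\sum_{j\ge0}\sum_{l\in\mathbb Z}\tau_j(x+ja-ld).\tag{5.1}
$$

By Proposition 2.3, $G$ is smooth and $d$-periodic, with mean value $g(0)$. If $X$ is not lattice, set $a:=0$ and $G:\equiv g(0)=\nu$.

*The expected profile.* We use the local limit theorems of Gnedenko [9, Chapter XV] and Stone [20]. They state that

$$
\varsigma\sqrt{2\pi k}\;\mathbb P(S_k\in(x,x+l])=l\,e^{-(x-kh)^2/(2\varsigma^2k)}+o(1)
$$

as $k\to\infty$, uniformly in $x$. Here $l=d$ in the lattice case, and $l>0$ is arbitrary but fixed in the nonlattice case. In particular, $\sup_x\mathbb P(S_k\in(x,x+1])=O((k+1)^{-1/2})$.

Let $f$ be continuous and exponentially decaying. Summing over the lattice, or approximating $f$ by step functions, we get uniformly in $t$

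$$
\varsigma\sqrt{2\pi k}\;\mathbb Ef(t-S_k)=e^{-(t-kh)^2/(2\varsigma^2k)}\,\bar f(t-ka)+o(1).
$$

Here $\bar f(x)=d\sum_lf(x-ld)$ in the lattice case, and $\bar f=\int f$ otherwise.

The $j$th term of (2.7) is at most $Cr^{-j}(k-j+1)^{-1/2}\le Cr^{-j}(j+1)^{1/2}k^{-1/2}$ in absolute value. Dominated convergence therefore gives, as $k\to\infty$ and uniformly in $t$,

$$
F_k(t)=\frac h{\varsigma\sqrt{2\pi k}}\Bigl(e^{-(t-kh)^2/(2\varsigma^2k)}\,G(t-ka)+o(1)\Bigr).
$$

For $k\le t/(2h)$, (2.7) and Chebyshev's inequality give

$$
F_k(t)\le Ce^{-\delta t/4}+C\,\mathbb P(S_k\ge3t/4)=O(1/t).
$$

For $k\ge t/(2h)$, we may replace $k$ by $t/h$ in the two variance factors if $|k-t/h|\le t^{3/5}$. For the remaining $k$, the Gaussian factor is $o(1)$ before and after this replacement. Hence, as $t\to\infty$ and uniformly in $k$,

$$
F_k(t)=\Theta(t,k)+o(t^{-1/2}),\qquad
\Theta(t,k):=\frac{e^{-(k-t/h)^2/(2\sigma^2t)}}{\sqrt{2\pi\sigma^2t}}\,G(t-ka).\tag{5.2}
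$$

*The random profile.* Let $m=\lfloor L^{1/4}\rfloor$. By (2.2), the vertices of level $m$ with $P_v<\exp(-L^{1/3})$ have total mass of mean $O(L^{-B})$ for every $B$.

For the other vertices, we use that $-\log P_v\in ma+d\mathbb Z$ almost surely in the lattice case. So in both cases

$$
G\bigl(L+\log P_v-(k-m)a\bigr)=G(L-ka).
$$

In other words, all terms of the mixture oscillate in phase. By (5.2), $F_{k-m}(L+\log P_v)=\Theta(L,k)+o(L^{-1/2})$ uniformly over these $v$ and all $k$. Proposition 3.1 now gives

$$
\sup_k|Y_{n,k}/n-\Theta(L,k)|\le o(L^{-1/2})+U_n',
$$

where the $o$-term is deterministic, $0\le U_n'\le C$, and $\mathbb EU_n'=O(L^{-B})$ for every $B$.

The left side is thus $o(L^{-1/2})$ in every $L^p$. By the Borel–Cantelli lemma, it is also $o(L^{-1/2})$ almost surely along $n_\ell=\lceil e^{\sqrt\ell}\rceil$. Between consecutive $n_\ell$ it changes by $O(\ell^{-1/2})=O(1/L)$, by (2.3) and the boundedness of $\partial_t\Theta$. Hence

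$$
\sup_k|Y_{n,k}/n-\Theta(L,k)|=o(L^{-1/2})\qquad\text{almost surely and in every }L^p.\tag{5.3}
$$

*The maximum.* We check that $G^*\ge1/s$. If $X$ is nonlattice, or if $a/d$ is irrational, then $G^*=\max G\ge g(0)\ge1/s$ by (2.8). Suppose that $a/d$ has denominator $q$ in lowest terms. Then the support of $X$ generates $(d/q)\mathbb Z$. By the key renewal theorem, the limit of $F(1,\cdot)$ along $t+(d/q)\mathbb Z$ is $q^{-1}\sum_{k=0}^{q-1}G(t-ka)$. This average is therefore at least $1/s$, and so is $G^*(t)$.

In the lattice case, for each $\varepsilon>0$ there is an $N$ such that any $N$ consecutive multiples of $a$ are $\varepsilon$-dense, modulo $d$, in the set of all multiples. Taking these multiples near $k=t/h$ shows that

$$
\sup_k\Theta(t,k)=\frac{G^*(t)+o(1)}{\sqrt{2\pi\sigma^2t}}.
$$

This is immediate in the nonlattice case. Together with (5.3), it proves Theorem 1.4. □

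*The case $\sigma=0$.* Here $X=h$, and every positive $P_v$ at level $m$ equals $e^{-mh}$. Put $G_0(x):=\sum_j\tau_j(x+jh)$. By (2.7) and Proposition 2.3,

$$
\Phi_m(L,k)=F_{k-m}(L-mh)=G_0(L-kh)+O\bigl(e^{-\delta(L-mh)}\bigr).
$$

The argument for (5.3) then gives $W_n/n=\sup_kG_0(L-kh)+o(1)$, almost surely and in every $L^p$.

## 6. Recursive trees and search trees

*Random recursive trees.* By Janson [14, Theorem 1.5 and its corollaries; Theorem 1.5 refers to the main theorem there], the sequence of random recursive trees, viewed as unordered trees, has the law of the sequence of split trees with $b=\infty$, $s=s_0=1$ and Poisson–Dirichlet split vector $\mathrm{PD}(0,1)$. Here $X$ is standard exponential, so Condition D holds, $\Lambda(z)=e^z-1$, and all $\lambda_j$ equal $1$.

Since $\Xi_n(u)=\prod_{1\le j<n}(1+u/j)$, (2.8) gives $g(z)=1/\Gamma(1+e^z)$. With $\gamma$ denoting Euler's constant,

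$$
\xi=Z_1+\gamma-\frac32,\qquad\zeta=Z_2+\gamma-\frac{\pi^2}6-\frac1{12}.
$$

The first two correlation densities of $\mathrm{PD}(0,1)$ are $1/x$ and $\mathbf 1_{x+y<1}/(xy)$. Therefore

$$
\mathbb EH^2=\int_0^1x\log^2x\,dx+\iint_{x,y>0,\ x+y<1}\log x\,\log y\,dx\,dy=2-\frac{\pi^2}{12}.
$$

As $\mathbb EH=1$ and $\mathbb E\sum_iV_i^2=\frac12$, (4.4) gives $\mathbb V(Z_1)=2-\pi^2/6$. Also $\mathbb EZ_2=-\mathbb V(Z_1)$, because $\mathbb EM''(0)=0$. Theorems 1.1 and 1.2 become

$$
\mathbb EW_n=\frac n{\sqrt{2\pi L_n}}\left(1+\frac{\frac{25}{12}-\gamma-\mathbb E\langle L_n+\xi\rangle^2}{2L_n}+O(L_n^{-2})\right),
$$

$$
\mathbb V(W_n)=\frac{n^2}{8\pi L_n^3}\bigl(m_2(L_n)+O(L_n^{-1})\bigr),\qquad\min_xm_2(x)>0.
$$

The coefficient of $1/L_n$ in the first formula always lies between $0.62$ and $0.76$.

*Other families.* The following trees are also split trees; see [5, 14]. In the table, $t$ is the sampling parameter of the generalized $m$-ary search tree, whose leaves are treated as buckets.

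| Family | Law of $X$ |
|---|---|
| plane-oriented recursive trees | exponential with rate $1/2$ |
| quad trees in dimension $d$ (binary search trees if $d=1$) | sum of $d$ independent exponentials with rate $2$ |
| generalized $m$-ary search trees | $-\log\mathrm{Beta}(t+2,(m-1)(t+1))$ |
| $m$-grid trees in dimension $d$ | sum of $d$ independent copies of $-\log\mathrm{Beta}(2,m-1)$ |

In each case $X$ has a density and an exponential moment, and $H$ is not constant. So Theorems 1.1–1.3 apply, with $\min m_p>0$. The general polynomial varieties of increasing trees and the mobile trees of [6, Section 7] are not covered by our model.

## 7. Random tries

A trie over a memoryless source is the split tree with $s=1$, $s_0=s_1=0$ and deterministic $V$.

*Three or more letters.* Suppose that $X$ has atoms $x_1,x_2,x_3$ for which $\vartheta:=(x_3-x_1)/(x_2-x_1)$ is irrational and not a Liouville number. With $y':=y(x_2-x_1)/(2\pi)$, we have

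$$
1-|\varphi(y)|^2\ge c\bigl(\langle y'\rangle^2+\langle\vartheta y'\rangle^2\bigr).
$$

If $q\ne0$ is an integer nearest to $y'$, then

$$
\langle\vartheta y'\rangle+|\vartheta|\langle y'\rangle\ge\langle q\vartheta\rangle\ge c|q|^{-A}
$$

for some $A$. Thus Condition D holds. In particular, Theorems 1.1–1.3 apply to Lebesgue-almost every source on a finite alphabet of at least three letters.

*Two letters.* Let $V=(p,q)$ with $\log p/\log q$ irrational, and count items. Then $X$ is lattice with $a=-\log p$ and $d=|\log(p/q)|$, and $a/d$ is irrational. We have $\beta_n=0$ for $n\ge2$, so

$$
\tau(u,t)=u\bigl(\mathbb E\omega(t-X)-\omega(t)\bigr),\qquad\int e^{zt}\tau_1(t)\,dt=\Gamma(z)\bigl(\mathbb Ee^{zX}-1\bigr).
$$

With $y_j:=2\pi j/d$, the Fourier series of (5.1) is

$$
G(x)=1+\frac1h\sum_{j\ne0}\Gamma(-iy_j)\bigl(1-e^{iy_ja}\bigr)e^{iy_jx};
$$

compare the expected profile in [17]. This function is real analytic and nonconstant, and its mean is $1$. Theorem 1.4 gives

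$$
W_n\sim(\max G)\,\frac n{\sqrt{2\pi\sigma^2L_n}}\quad\text{almost surely and in mean},\qquad\text{with }\max G>1.
$$

The mode is not tight either. Fix $T$. Since $G$ has finitely many maxima per period, the number of $t\in[jh,(j+1)h)$ with $G(t-ka)=\max G$ for some $k$ satisfying $|k-t/h|\le T$ is bounded uniformly in $j$. Each such interval therefore contains a subinterval of length $c(T)>0$ on which

$$
G(t-ka)\le\max G-c'(T)\qquad\text{for all }k\text{ with }|k-t/h|\le T,
$$

where $c'(T)>0$. For large $j$, this subinterval contains some $\log n$. By (5.3) and Theorem 1.4,

$$
\liminf_{n\to\infty}\mathbb P(|k^*-L_n/h|\le T)=0\qquad\text{for every }T.
$$

So these tries are not width-regular, and some arithmetic hypothesis is needed in Theorems 1.1 and 1.3. We do not know the weakest one that suffices.
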